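\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\TT{\mathbb{T}}
\def\PA{\mbox{$\mathbb{P}${\rm A}}}
\def\cF{\mathcal{F}}
\def\del{\partial}
\def\st{\;|\;}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\numberwithin{equation}{section}

\title[Regular projectively Anosov flows: a short proof]
{A short proof of the classification of regular projectively Anosov flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{projectively Anosov flows, bounded distortion, time change}
\subjclass{37D30, 57R30}

\begin{document}

\begin{abstract}
We give a short proof of Asaoka's theorem that a projectively Anosov flow
with a $C^2$ splitting on a closed three-dimensional manifold
is an Anosov flow or a finite union of $\TT^2 \times I$-models.
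The proof rests on one distortion estimate,
which follows from Stokes' theorem after a time change.
It also provides explicit coordinates on each model.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Regular projectively Anosov flows}
Mitsumatsu \cite{Mi} and Eliashberg and Thurston \cite{ET}
studied the flows on three-dimensional manifolds which are tangent to
a transverse pair of contact structures of opposite signs.
These flows have the following dynamical description.
Let $\Phi=\{\Phi^t\}_{t \in \RR}$ be a $C^1$ flow without stationary points
on a closed three-dimensional manifold $M$.
Write $T\Phi$ for the line field tangent to the orbits
and $N\Phi$ for the induced flow on $TM/T\Phi$.
The flow is {\it projectively Anosov} (or $\PA$) if there are
continuous invariant plane fields $E^u$ and $E^s$ with $E^u \cap E^s=T\Phi$,
and constants $C>0$ and $\lambda>1$, such that
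\begin{equation*}
\|N\Phi^t|_{(E^s/T\Phi)(p)}\| \cdot
\|(N\Phi^t|_{(E^u/T\Phi)(p)})^{-1}\| \leq C\lambda^{-t}
\end{equation*}
for all $p \in M$ and $t \geq 0$.
It is {\it Anosov} if each of the two factors satisfies such a bound.
Both properties are unaffected by time changes.
We call a $\PA$ flow {\it regular} if $E^u$ and $E^s$ are tangent to
$C^2$ foliations $\cF^u$ and $\cF^s$.
By Frobenius' theorem, this is the case if the two plane fields
are of class $C^2$.

Regular Anosov flows were classified by Ghys \cite{Gh}.
Noda \cite{No} found regular $\PA$ flows which are not Anosov.
They are assembled from {\it $\TT^2 \times I$-models},
which are $\PA$ flows on $\TT^2 \times [0,1]$ that are equivalent to
linear flows on the two boundary tori and cross all the other horizontal tori
transversely.
\begin{theo}[\cite{No}]
\label{thm:Noda}
A regular $\PA$ flow on a $\TT^2$-bundle over $S^1$ which has
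a toral leaf of $\cF^u$ or $\cF^s$
decomposes into finitely many $\TT^2 \times I$-models.
\end{theo}
Noda and Tsuboi \cite{No2,NT,Ts} went on to classify regular $\PA$ flows
on Seifert manifolds, and Asaoka \cite{As2} treated the flows
whose periodic orbits are all hyperbolic.
The general case, conjectured by Noda, was settled by Asaoka.
\begin{theo}[\cite{As3}]
\label{thm:Asaoka}
On a closed and connected three-dimensional manifold,
a $\PA$ flow with $C^2$ plane fields $E^u$ and $E^s$ either is Anosov
or decomposes into finitely many $\TT^2 \times I$-models.
\end{theo}
Without regularity there are many other examples;
see \cite{Ho} for recent constructions.

The purpose of this paper is to give an elementary proof of
Theorem \ref{thm:Asaoka}.
We obtain it in an explicit form.
For a lattice $\Gamma$ in $\RR^2$, {\it the standard model} is the manifold
$(\RR^2/\Gamma) \times [0,1]$ with the vector field
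\begin{equation*}
z\,\del_x+(1-z)\,\del_y+z(1-z)\,\del_z
\end{equation*}
and the plane fields
\begin{equation}
\label{eqn:model}
E^u=\ker\bigl(dz-(1-z)\,dx\bigr), \qquad E^s=\ker(dz-z\,dy).
\end{equation}
It is a $\TT^2 \times I$-model: the flow is linear on the boundary,
and $z$ increases along the orbits in the interior.
\begin{theo}
\label{thm:main}
Let $\Phi$ be a regular $\PA$ flow on a closed and connected
three-dimensional manifold $M$, and suppose that $\Phi$ is not Anosov.
Then $M$ can be cut along finitely many compact leaves of $\cF^u$ and $\cF^s$
so that each piece is mapped onto a standard model by a $C^1$ diffeomorphism
which respects the oriented orbits and the two plane fields.
\end{theo}
No orientability is assumed.
The way in which the pieces are glued is described at the end of
Section \ref{sec:models}.

\subsection{The method and earlier work}
The only previous proof of Theorem \ref{thm:Asaoka} that we know is
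the one in \cite{As3}.
It first reduces the problem to transitive flows.
This uses an adaptation of the Denjoy property of
Arroyo and Rodriguez Hertz \cite{AR}, a spectral decomposition,
Duminy's theorem \cite{CC}, the level and stability theories of
Cantwell and Conlon, a theorem of Moussu and Roussarie \cite{MR},
and an analysis of degenerate periodic orbits.
The transitive case is then handled by a Markov partition,
Ma\~n\'e's theorem \cite{Ma}, and a distortion argument.

We keep one idea from that proof:
the distortion of a holonomy map is controlled by the area which it sweeps out.
It is due to Asaoka \cite{As1}, \cite[Section 3.4]{As3}.
The obstacle to using it for flows is that the image of a transversal
can be sheared along the orbits.
In \cite{As3} the shear is bounded by a time change near the non-hyperbolic
periodic orbits, after the dynamics has been analyzed.
We bound it at the outset.
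We choose the time so that the two normal expansion rates differ by
exactly one.
The shear is then measured by the difference of the Godbillon--Vey one-forms
\cite{GV} of the two foliations,
and Stokes' theorem reduces the bound to an integral over $M$,
which is estimated by the Cauchy--Schwarz inequality.
This gives bounded distortion for every regular $\PA$ flow,
and none of the results listed in the previous paragraph is needed.
The estimate uses the regularity of both foliations,
so we do not recover the results of \cite{As3} on a single foliation
with a tangentially contracting flow.

Some auxiliary devices are standard.
Normalizing an expansion rate by a time change is a variant of
Parry's synchronization \cite{Pa}.
The description of $\PA$ flows by a pair of one-forms and their expansion
rates goes back to \cite{Mi,ET}; see also \cite{Mas}.
Lemma \ref{lemma:average} is the usual construction of an adapted metric,
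and Lemma \ref{lemma:omega} is a form of the Koenigs--Sternberg
linearization \cite{St} for the holonomy of a compact leaf.

We prove the distortion estimate in Section \ref{sec:distortion}.
In Section \ref{sec:dichotomy}, we deduce that hyperbolicity can fail
only along finitely many compact leaves, and that if it does fail,
all the other orbits run between these leaves.
The coordinates on the pieces are constructed in Section \ref{sec:models}.

\section{Bounded distortion}
\label{sec:distortion}
From now on, $\Phi$ is a regular $\PA$ flow on a closed and connected
three-dimensional manifold $M$.
The letter $C$ denotes positive constants which depend neither on the time
nor on the point.

A {\it rectangle} is a $C^1$ embedding $R:[-1,1]^2 \to M$, transverse to the
flow, with $\del_x R \in E^s$ and $\del_y R \in E^u$.
We identify it with its image.
Every point of $M$ is the center of arbitrarily small rectangles.
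For small $\epsilon>0$, the map $(x,y,\tau) \mapsto \Phi^\tau(R(x,y))$
is an embedding of $[-1,1]^2 \times [-\epsilon,\epsilon]$,
and we call its image a {\it box} over $R$.
The level sets of $x$ in a box are the {\it $u$-plaques},
and those of $y$ are the {\it $s$-plaques}.
They lie in leaves of $\cF^u$ and $\cF^s$, respectively.

Given continuous norms $|\cdot|_u$ on $E^u/T\Phi$ and
$|\cdot|_s$ on $E^s/T\Phi$, put
\begin{equation*}
u_t(p)=\log\|N\Phi^t|_{(E^u/T\Phi)(p)}\|, \qquad
s_t(p)=\log\|N\Phi^t|_{(E^s/T\Phi)(p)}\|.
\end{equation*}
Then $u_{t+t'}=u_t+u_{t'} \circ \Phi^t$, and likewise for $s_t$.
For a rectangle $R$ and $t \geq 0$, put
\begin{equation*}
\ell_t(x)=\int_{-1}^1 e^{u_{-t}(R(x,y))}\,|\del_y R|_u \, dy.
\end{equation*}
This is the length, measured transversely to the orbits,
of the image of $R(\{x\} \times [-1,1])$ under $\Phi^{-t}$.
This section is devoted to the following estimate.
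\begin{prop}
\label{prop:distortion}
After a time change, and for a suitable choice of the norms,
$u_t-s_t=t$ for all $t \in \RR$, and every box has a constant $K>0$
such that the following hold for all $t \geq 0$.
\begin{enumerate}
\item $\int_{-1}^1 \ell_t(x)\,dx \leq Ke^{-t/2}$,
and the total variation of $\ell_t$ is at most $K$.
\item The oscillation of $u_{-t}$ on each $u$-plaque is at most $K$.
\item $u_{-t} \leq K$ on the box.
\end{enumerate}
The corresponding statements hold for the reversed flow,
that is, for $s_t$ and the $s$-plaques in place of
$u_{-t}$ and the $u$-plaques.
\end{prop}

\subsection{A time change}
We will use the next lemma three times.
\begin{lemm}
\label{lemma:average}
Let $\Psi$ be the flow of a $C^1$ vector field $Y$ on $M$,
let $\Lambda$ be a compact invariant set,
and let $\varphi$ be a $C^1$ function defined near $\Lambda$.
If $\int_0^T \varphi \circ \Psi^t\,dt>0$ on $\Lambda$ for some $T>0$,
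then $\varphi+Yh>0$ on $\Lambda$ for some smooth function $h$ on $M$.
\end{lemm}
\begin{proof}
We may assume that $\varphi$ is defined on $M$.
The $C^1$ function $h_0=\frac{1}{T}\int_0^T(T-t)\,\varphi \circ \Psi^t\,dt$
satisfies $\varphi+Yh_0=\frac{1}{T}\int_0^T \varphi \circ \Psi^t\,dt$.
Take a smooth $h$ which is $C^1$-close to $h_0$.
\end{proof}

Choose finitely many local $C^2$ submersions $y_i$ which define $\cF^s$
and whose domains cover $M$, and a subordinate smooth partition of unity
$\{\chi_i\}$.
Near any point, we can choose signs so that the forms $\pm dy_i$ are
positive multiples of each other.
Then $\alpha_u=\sum_i \pm\chi_i\,dy_i$ is a $C^1$ form with kernel $E^s$,
well defined up to sign.
Write $\pm dy_i=c_i\alpha_u$ with $c_i>0$.
The form $\beta_u=\sum_i c_i\,d\chi_i$ is globally defined and of class $C^1$,
and
\begin{equation}
\label{eqn:GV}
d\alpha_u=\beta_u \wedge \alpha_u, \qquad d\beta_u \wedge \alpha_u=0.
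\end{equation}
The second identity is the exterior derivative of the first.
Thus both $d\alpha_u$ and $d\beta_u$ are products of $\alpha_u$ with
a bounded one-form.
In the same way, $\cF^u$ gives forms $\alpha_s$ and $\beta_s$
with $\ker \alpha_s=E^u$.
The signs of $\alpha_u$ and $\alpha_s$ will play no role.
We take $|\alpha_u|$ and $|\alpha_s|$ as the norms $|\cdot|_u$ and $|\cdot|_s$.

The line field $E^u \cap E^s$ is of class $C^1$.
After a time change, $\Phi$ is therefore generated by a $C^1$ vector field $X$.
By Cartan's formula, $L_X\alpha_u=\beta_u(X)\alpha_u$ and
$L_X\alpha_s=\beta_s(X)\alpha_s$, so that
\begin{equation}
\label{eqn:rates}
u_t=\int_0^t \beta_u(X) \circ \Phi^\tau\,d\tau, \qquad
s_t=\int_0^t \beta_s(X) \circ \Phi^\tau\,d\tau.
\end{equation}
Since $\Phi$ is a $\PA$ flow, $u_T-s_T>0$ on $M$ for some $T>0$.
Let $h$ be given by Lemma \ref{lemma:average} for
$\varphi=(\beta_u-\beta_s)(X)$, and replace $(\alpha_u,\beta_u)$ by
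$(e^h\alpha_u,\beta_u+dh)$.
The identities (\ref{eqn:GV}) persist, and the $C^1$ form
\begin{equation*}
\theta=\beta_u-\beta_s
\end{equation*}
is now positive on $X$.
Finally, replace $X$ by the $C^1$ vector field $X/\theta(X)$.
We keep the notation $X$ and $\Phi$, and we have
\begin{equation}
\label{eqn:clock}
\theta(X)=1, \qquad u_t-s_t=t.
\end{equation}
This normalization is preserved if we reverse the time and exchange
the letters $u$ and $s$.
So every statement below has a counterpart for the reversed flow.

We measure tangent vectors by
$\|v\|=|\theta(v)|+|\alpha_u(v)|+|\alpha_s(v)|$, and put
\begin{equation*}
U_t=1+\left|\int_0^t e^{u_\tau}\,d\tau\right|, \qquad
S_t=1+\left|\int_0^t e^{s_\tau}\,d\tau\right|.
\end{equation*}
Integrating Cartan's formula for $\beta_u$, we obtain
\begin{equation}
\label{eqn:beta}
(\Phi^t)^*\beta_u=\beta_u+du_t+\nu^u_t, \qquad
\nu^u_t=\int_0^t (\Phi^\tau)^*(i_X d\beta_u)\,d\tau.
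\end{equation}
By (\ref{eqn:GV}), $i_Xd\beta_u$ is a bounded multiple of $\alpha_u$.
Hence $\nu^u_t$ is a multiple of $\alpha_u$, and
$|\nu^u_t| \leq CU_t|\alpha_u|$.
The same holds with $s$ and $S_t$ in place of $u$ and $U_t$.
The point of (\ref{eqn:clock}) is that $du_t=ds_t$, and therefore
\begin{equation}
\label{eqn:theta}
(\Phi^t)^*\theta=\theta+\nu^u_t-\nu^s_t.
\end{equation}
Since $\beta_u(X)$ and $\beta_s(X)$ are bounded, we have
$e^{u_t} \leq CU_t$ and $e^{s_t} \leq CS_t$.
So $\|D\Phi^t\| \leq C(U_t+S_t)$ for all $t$.
With (\ref{eqn:clock}), this gives
\begin{equation}
\label{eqn:norm}
\|D\Phi^t\| \leq CU_t, \qquad \|D\Phi^{-t}\| \leq CS_{-t}
\qquad (t \geq 0).
\end{equation}

\subsection{Integral estimates}
\begin{lemm}
\label{lemma:integral}
For every rectangle $R$, there is a constant $C$ such that, for $t \geq 0$,
\begin{equation*}
\iint_R e^{u_{-t}}\,dxdy \leq Ce^{-t/2}, \quad
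\iint_R U_{-t}\,dxdy \leq C, \quad
\iint_R e^{u_{-t}}S_{-t}\,dxdy \leq C.
\end{equation*}
\end{lemm}
\begin{proof}
Let $m$ be the probability measure on $M$ proportional to
$|\theta \wedge \alpha_u \wedge \alpha_s|$.
By (\ref{eqn:rates}), the functions $Xu_\tau$ and $Xs_\tau$ are bounded
uniformly in $\tau$.
So each of the three integrands varies by a bounded factor along the
orbit segments of a box over $R$,
and it is enough to estimate its integral over $M$ with respect to $m$.

By (\ref{eqn:theta}), the Jacobian of $\Phi^t$ for $m$ is $e^{u_t+s_t}$.
Since $2u_{-t}=u_{-t}+s_{-t}-t$, the Cauchy--Schwarz inequality gives
\begin{equation*}
\int_M e^{u_{-t}}\,dm
\leq e^{-t/2}\left(\int_M e^{u_{-t}+s_{-t}}\,dm\right)^{1/2}=e^{-t/2}.
\end{equation*}
It follows that $\int_M U_{-t}\,dm \leq 3$.
For $0 \leq \tau \leq t$, a change of variables gives
\begin{equation*}
\int_M e^{u_{-t}+s_{-\tau}}\,dm
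=\int_M \left(e^{u_{-(t-\tau)}} \circ \Phi^{-\tau}\right)
 e^{u_{-\tau}+s_{-\tau}}\,dm
=\int_M e^{u_{-(t-\tau)}}\,dm \leq e^{-(t-\tau)/2}.
\end{equation*}
Integrating in $\tau$, we get $\int_M e^{u_{-t}}S_{-t}\,dm \leq 3$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:distortion}]
Fix a box over a rectangle $R$, and let $t \geq 0$.
The forms $(\Phi^{-t})^*\alpha_u$ and $\nu^u_{-t}$ vanish on $E^s$.
So on $R$ we can write
\begin{equation*}
(\Phi^{-t})^*\alpha_u=a_t\,dy, \qquad \nu^u_{-t}=b_t\,dy,
\end{equation*}
with continuous functions $a_t$ and $b_t$ satisfying
$|a_t| \leq Ce^{u_{-t}}$ and $|b_t| \leq CU_{-t}$.
Apply Stokes' theorem to the subrectangles of $R$ and to their images under
$\Phi^{-t}$, and use (\ref{eqn:beta}).
We see that $a_t$ and $b_t$ have continuous derivatives in $x$, namely
\begin{equation*}
\del_x a_t=\bigl((\Phi^{-t})^*d\alpha_u\bigr)(\del_x,\del_y), \qquad
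\del_x b_t=\bigl((\Phi^{-t})^*d\beta_u-d\beta_u\bigr)(\del_x,\del_y).
\end{equation*}
Both $d\alpha_u$ and $d\beta_u$ are divisible by $\alpha_u$,
so (\ref{eqn:norm}) implies
\begin{equation*}
|\del_x a_t|+|\del_x b_t| \leq C(1+e^{u_{-t}}S_{-t}).
\end{equation*}
By Lemma \ref{lemma:integral}, the integral of $|a_t|$ over $R$ is at most
$Ce^{-t/2}$, and those of $|b_t|$, $|\del_x a_t|$, and $|\del_x b_t|$
are at most $C$.
Since $\ell_t(x)=\int |a_t(x,y)|\,dy$, this proves (1).
It also shows that, for {\it every} $x \in [-1,1]$,
\begin{equation}
\label{eqn:length}
\int_{-1}^1 \bigl(|a_t(x,y)|+|b_t(x,y)|\bigr)\,dy \leq C.
\end{equation}

The forms $\alpha_s$ and $\nu^s_{-t}$ vanish on $\del_y$.
Hence (\ref{eqn:theta}) gives
$\|D\Phi^{-t}(\del_y)\| \leq C+|a_t|+|b_t|$,
and the formula (\ref{eqn:beta}) for $\beta_s$ gives
\begin{equation*}
\del_y u_{-t}=\del_y s_{-t}
=\beta_s\bigl(D\Phi^{-t}(\del_y)\bigr)-\beta_s(\del_y).
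\end{equation*}
By (\ref{eqn:length}), $\int|\del_y u_{-t}|\,dy \leq C$ for every $x$.
As $Xu_{-t}$ is bounded too, we obtain (2).
Finally, $\ell_t \leq C$ by (\ref{eqn:length}), and with (2) this implies (3).
\end{proof}

\section{A dichotomy on dynamics}
\label{sec:dichotomy}
Fix finitely many boxes whose interiors cover $M$,
and a constant $K$ for which Proposition \ref{prop:distortion} holds
in all of them, in both directions of time.
In particular,
\begin{equation}
\label{eqn:bound}
u_{-t} \leq K, \qquad s_t \leq K
\end{equation}
on $M$ for all $t \geq 0$. Put
\begin{equation*}
\Lambda^u=\Bigl\{p \in M \st \inf_{t \geq 0}u_{-t}(p)>-\infty\Bigr\}, \qquad
\Lambda^s=\Bigl\{p \in M \st \inf_{t \geq 0}s_t(p)>-\infty\Bigr\}.
\end{equation*}
Our goal in this section is the following.
\begin{prop}
\label{prop:dichotomy}
The sets $\Lambda^u$ and $\Lambda^s$ are disjoint, and they are finite unions
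of compact leaves of $\cF^u$ and $\cF^s$, respectively. Moreover, either
\begin{enumerate}
\item both sets are empty and $\Phi$ is Anosov, or
\item both are non-empty, and every orbit outside them converges to
$\Lambda^u$ in the future and to $\Lambda^s$ in the past.
\end{enumerate}
\end{prop}
The first assertion and the Anosov case are proved in
Subsection \ref{sec:leaves}.
In Subsection \ref{sec:basin}, we construct a closed one-form on the basin of
$\Lambda^u$, and in Subsection \ref{sec:boundary}, we use it to
show that the boundary of the basin lies in $\Lambda^s$.

\subsection{Compact leaves}
\label{sec:leaves}
\begin{lemm}
\label{lemma:leaves}
The set $\Lambda^u$ is a finite union of compact leaves of $\cF^u$,
and $|u_t| \leq K+1$ on $\Lambda^u$ for all $t \in \RR$.
\end{lemm}
\begin{proof}
By Proposition \ref{prop:distortion} (2),
$\Lambda^u$ is a union of leaves of $\cF^u$.
It contains the closed set
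\begin{equation*}
B=\{p \in M \st u_{-t}(p) \geq -K-1 \mbox{ for all } t \geq 0\}.
\end{equation*}

First, we show that $B$ meets only finitely many $u$-plaques of each box.
Suppose that it meets the plaques at $x_1<\cdots<x_n$.
By Proposition \ref{prop:distortion} (2), we have $\ell_t(x_i) \geq \delta$
for all $i$ and $t \geq 0$, where $\delta>0$ depends only on $K$ and the box.
Since $\int \ell_t\,dx$ tends to zero, for large $t$ each interval
$(x_i,x_{i+1})$ contains a point where $\ell_t<\delta/2$.
The bound on the total variation of $\ell_t$ yields $(n-1)\delta \leq K$.
In particular, $B$ has finite area, where the area on the leaves of $\cF^u$
is given by $|\theta \wedge \alpha_u|$.
Note that the Jacobian of $\Phi^t$ for this area is $e^{u_t}$.

Next, we show that the backward orbit of any $p \in \Lambda^u$ eventually
stays in $B$.
Put $c=\inf_{t \geq 0}u_{-t}(p)$ and take $t_0 \geq 0$ with
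$u_{-t_0}(p) \leq c+1$.
For $t \geq t_0$, we have $u_{-t}(p) \leq c+1+K$ by (\ref{eqn:bound}). So
\begin{equation*}
u_{-\tau}(\Phi^{-t}(p))=u_{-t-\tau}(p)-u_{-t}(p) \geq -K-1
\end{equation*}
for all $\tau \geq 0$, that is, $\Phi^{-t}(p) \in B$.

Now suppose that some $p \in \Lambda^u$ is not in $B$.
Take a small disk $D$ around $p$ in its $u$-plaque with $D \cap B=\emptyset$.
It is the union of the closed sets
\begin{equation*}
D_n=\{q \in D \st \Phi^{-t}(q) \in B \mbox{ for all } t \geq n\}
\qquad (n \geq 1),
\end{equation*}
so some $D_n$ has positive area.
The sets $\Phi^{-kn}(D_n)$ with $k \geq 1$ lie in $B$.
Thus they are disjoint from $D_n$, and hence from each other.
Their areas are bounded away from zero, because
$u_{-t} \geq \inf_{\tau \geq 0}u_{-\tau}(p)-K$ on $D$ for all $t \geq 0$.
This is impossible, as $B$ has finite area.

Therefore $\Lambda^u=B$.
A union of leaves which meets finitely many plaques of each box
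is a finite union of compact leaves.
The bound on $u_t$ follows from $\Lambda^u=B$, (\ref{eqn:bound}),
and $u_t=-u_{-t} \circ \Phi^t$.
\end{proof}
On $\Lambda^u$ we have $s_t=-t+O(1)$,
so $\Lambda^u$ and $\Lambda^s$ are disjoint.
\begin{coro}
\label{cor:expansion}
If a compact invariant set $\Lambda$ is disjoint from $\Lambda^u$,
then $u_T \geq 1$ on $\Lambda$ for some $T>0$.
In particular, $\Phi$ is Anosov if $\Lambda^u=\Lambda^s=\emptyset$.
\end{coro}
\begin{proof}
The open sets $\{u_{-t}<-K-1\}$ with $t>0$ cover $\Lambda$.
Choose a finite subcover, and let $T$ be the largest time which occurs in it.
By (\ref{eqn:bound}), $u_{-T}<-1$ on $\Lambda$, and hence $u_T>1$ on $\Lambda$.
For the last assertion, apply this to $\Lambda=M$ in both directions of time.
\end{proof}

\subsection{The basin of $\Lambda^u$}
\label{sec:basin}
In this subsection and the next, we assume $\Lambda^u \neq \emptyset$.
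Cover $\Lambda^u$ by the domains of finitely many $C^2$ submersions $x_i$
which define $\cF^u$ and vanish exactly on $\Lambda^u$.
Take smooth functions $\chi_i \geq 0$, supported in these domains,
whose sum is one near $\Lambda^u$.
On a neighborhood of $\Lambda^u$, with $\Lambda^u$ removed, put
\begin{equation*}
g=\sum_j \chi_j\log|x_j|, \qquad \omega_0=\sum_j \chi_j\frac{dx_j}{x_j}.
\end{equation*}
Locally $x_j$ is a $C^2$ function of $x_i$.
So $l_{ij}=\log|x_j/x_i|$ extends across $\Lambda^u$ as a $C^1$ function,
and $dl_{ij}$ is a continuous multiple of $\alpha_s$.
In the domain of $x_i$, we have
\begin{equation}
\label{eqn:local}
\begin{aligned}
g&=\log|x_i|+\sum_j \chi_j l_{ij}, &\qquad
Xg&=\sum_j (X\chi_j)\,l_{ij},\\
\omega_0&=\frac{dx_i}{x_i}+\sum_j \chi_j\,dl_{ij}, &\qquad
d\omega_0&=\sum_j d\chi_j \wedge dl_{ij}.
\end{aligned}
\end{equation}
In particular, $Xg$ extends across $\Lambda^u$ as a $C^1$ function,
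and $e^g$ is comparable to the distance from $\Lambda^u$.
The derivative of $\Phi^t$ normal to $\Lambda^u$ is $e^{s_t}$.
Hence, for $p \in \Lambda^u$,
\begin{equation*}
\int_0^t Xg(\Phi^\tau(p))\,d\tau
=\lim_{q \to p}\bigl(g(\Phi^t(q))-g(q)\bigr)=s_t(p)+O(1)=-t+O(1).
\end{equation*}
By Lemma \ref{lemma:average}, after adding a smooth function to $g$,
we may assume that $Xg<0$ on a neighborhood of $\Lambda^u$.

Set $g=-\infty$ on $\Lambda^u$, fix a large $k$, and put
\begin{equation*}
N=\{g \leq -k\}, \quad \Sigma=\{g=-k\}, \quad
W=\bigcup_{t \geq 0}\Phi^{-t}(N), \quad V=W \setminus \Lambda^u.
\end{equation*}
Then $N$ is a compact neighborhood of $\Lambda^u$ which is mapped into its
interior by $\Phi^t$ for $t>0$, and $\bigcap_{t \geq 0}\Phi^t(N)=\Lambda^u$.
The set $W$ is the basin of $\Lambda^u$, and it is open.
The closed surface $\Sigma$ is transverse to the flow,
and it meets each orbit in $V$ exactly once.
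\begin{lemm}
\label{lemma:saturated}
As $t \to +\infty$, $u_t/t$ converges to zero uniformly on $N$.
The set $W$ is a union of leaves of $\cF^s$.
\end{lemm}
\begin{proof}
For any $T>0$, we have $|u_T| \leq K+2$ on a neighborhood of $\Lambda^u$,
and this neighborhood contains $\Phi^t(N)$ for all large $t$.
So $\limsup_{t \to \infty}\sup_N|u_t|/t \leq (K+2)/T$,
which proves the first assertion.
On $M \setminus W$, Corollary \ref{cor:expansion} gives
$\liminf_{t \to \infty}u_t/t>0$.
Therefore $W$ is the set where $u_t/t$ tends to zero.
By Proposition \ref{prop:distortion}, the oscillation of $u_t=s_t+t$ on each
$s$-plaque is at most $K$ for $t \geq 0$. The second assertion follows.
\end{proof}

We call a continuous one-form {\it closed} if it is locally
the differential of a $C^1$ function.
\begin{lemm}
\label{lemma:omega}
There is a continuous, closed, and $\Phi$-invariant one-form $\omega$ on $V$
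with kernel $E^u$ such that each $\omega-dx_i/x_i$ extends continuously
across $\Lambda^u$.
\end{lemm}
\begin{proof}
By Lemma \ref{lemma:saturated}, we have $U_t \leq Ce^{t/4}$ and
$e^{s_t} \leq Ce^{-3t/4}$ on $N$ for $t \geq 0$.
By (\ref{eqn:local}), $d\omega_0$ extends continuously to $N$
and is divisible by $\alpha_s$.
Since $\omega_0(X)=0$, the form
\begin{equation*}
\frac{d}{dt}(\Phi^t)^*\omega_0=(\Phi^t)^*(i_Xd\omega_0)
\end{equation*}
is a continuous multiple of $\alpha_s$ on $N$, of norm at most $Ce^{-3t/4}$.
So $(\Phi^t)^*\omega_0-\omega_0$ converges uniformly on $N$,
and $\omega=\lim_{t \to +\infty}(\Phi^t)^*\omega_0$ exists
locally uniformly on $V$.
It is an invariant multiple of $\alpha_s$,
and $\omega-dx_i/x_i$ extends continuously.
Thus $\omega$ does not vanish near $\Lambda^u$, and by invariance
it vanishes nowhere.
By (\ref{eqn:norm}), we have
$\|(\Phi^t)^*d\omega_0\| \leq Ce^{s_t}U_t \leq Ce^{-t/2}$ on $N$.
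Stokes' theorem now shows that the integral of $\omega$ over any small loop
is zero, so $\omega$ is closed.
\end{proof}
The following consequence of closedness will be used twice.
Suppose that $J$ is an interval and that the part $\{y \in J\}$ of a box
lies in $V$. Then on this part
\begin{equation}
\label{eqn:w}
\omega=w(x)\,dx,
\end{equation}
where $w$ is a continuous function on $[-1,1]$ without zeros.
In particular, $|\omega|/|\alpha_s|$ lies between two positive constants there,
even if $J$ is not closed.

\subsection{The boundary of the basin}
\label{sec:boundary}
\begin{lemm}
\label{lemma:boundary}
The boundary of $W$ is contained in $\Lambda^s$.
\end{lemm}
\begin{proof}
Let $R$ be a rectangle which is centered at a point of $\del W$
and is disjoint from $N$.
Since $\Lambda^s$ is closed and $R$ can be taken arbitrarily small,
it is enough to show that $R$ meets $\Lambda^s$.

By Lemma \ref{lemma:saturated}, $R \cap W=[-1,1] \times O$,
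where $O$ is a non-empty open subset of $[-1,1]$ which does not contain $0$.
Reversing the coordinate $y$ if necessary, we find an interval
$J=(y_0,y_1] \subset O$ with $y_0 \notin O$.
Put $Q=[-1,1] \times J \subset V$.
For $p \in Q$, let $\rho(p)>0$ be the time at which the orbit of $p$
meets $\Sigma$, and put $\pi(p)=\Phi^{\rho(p)}(p)$.
The map $\pi:Q \to \Sigma$ is a local $C^1$ diffeomorphism.
Since $y_0 \notin O$, we have $\rho(x,y) \to \infty$ as $y \to y_0$.

We claim that $\pi$ has fibers with arbitrarily many points.
By (\ref{eqn:bound}), $u_t(p) \leq u_{\rho(p)}(p)+K$ for
$0 \leq t \leq \rho(p)$.
Differentiating $g \circ \pi=-k$ and using (\ref{eqn:norm}), we get
\begin{equation*}
|\del_y\rho| \leq C\|D\Phi^\rho\| \leq CU_\rho \leq C(1+\rho)\,e^{u_\rho}.
\end{equation*}
As $\log(1+\rho)$ is unbounded on $\{x\} \times J$,
it follows that $\int_J e^{u_\rho}\,dy=\infty$ for every $x$.
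The density $|\omega \wedge \alpha_u|$ gives $\Sigma$ a finite area.
Its pull-back by $\pi$ is $e^{u_\rho}|\omega \wedge \alpha_u|$,
which has infinite integral over $Q$ by (\ref{eqn:w}).
This proves the claim.

So there are orbits which meet $Q$ arbitrarily many times.
The time between two visits to $R$ is bounded away from zero.
Hence there are $p_n \in Q$ and $t_n \to +\infty$ with
$\Phi^{t_n}(p_n) \in Q$.
The form $\omega$ is invariant, while $\Phi^t$ multiplies $|\alpha_s|$
by $e^{s_t}$.
Since the two are comparable on $Q$, we have $s_{t_n}(p_n) \geq -C$.
By (\ref{eqn:bound}), $s_t(p_n) \geq -C-K$ for all $t \in [0,t_n]$.
Any accumulation point of $(p_n)$ therefore lies in $R \cap \Lambda^s$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:dichotomy}]
By Lemma \ref{lemma:leaves} and Corollary \ref{cor:expansion},
it remains to prove (2) when one of the two sets is non-empty.
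By symmetry, we may assume $\Lambda^u \neq \emptyset$.
The backward orbit of a point $p \in V$ leaves $N$ and never returns.
So the $\alpha$-limit set of $p$ is disjoint from $W$,
and by Lemma \ref{lemma:boundary} it lies in $\Lambda^s$.
In particular, $\Lambda^s$ is non-empty.
Let $W'$ be its basin for the reversed flow.
We have shown that $W \setminus \Lambda^u \subset W' \setminus \Lambda^s$,
and the opposite inclusion holds by symmetry.
Thus $W \cup W'=W \cup \Lambda^s$.
The left side is open, and the right side is closed by
Lemma \ref{lemma:boundary}.
Since $M$ is connected, $M=\Lambda^u \cup \Lambda^s \cup V$.
\end{proof}

\section{Coordinates on the pieces}
\label{sec:models}
The next proposition, combined with Proposition \ref{prop:dichotomy},
proves Theorem \ref{thm:main}.
\begin{prop}
\label{prop:model}
In case (2) of Proposition \ref{prop:dichotomy}, let $P$ be a connected
component of the manifold obtained by cutting $M$ along
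$\Lambda^u \cup \Lambda^s$.
Then there is a $C^1$ diffeomorphism from $P$ onto a standard model
which respects the oriented orbits and the two plane fields.
\end{prop}
\begin{proof}
We have $V=M \setminus (\Lambda^u \cup \Lambda^s)$.
Let $g'$ and $\omega'$ be the counterparts of $g$ and $\omega$
for the reversed flow.
Thus $Xg'>0$ near $\Lambda^s$, and $\omega'$ is a closed form on $V$
with kernel $E^s$.

We begin with the vertical coordinate.
Take a $C^2$ function $f$ on $V$ which equals $-g$ near $\Lambda^u$
and $g'$ near $\Lambda^s$.
Then $Xf$ extends to a $C^1$ function on $M$,
and it is bounded away from zero and positive outside a compact subset of
$V \cong \Sigma \times \RR$.
The time which an orbit spends in this subset is uniformly bounded.
So Lemma \ref{lemma:average} applies, and after adding a smooth function
to $f$ we have $Xf>0$ on $M$. Put
\begin{equation*}
z=\frac{1}{1+e^{-f}}.
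\end{equation*}
By (\ref{eqn:local}), $z$ extends to a $C^1$ function on $P$ which equals $1$
on the part of $\del P$ over $\Lambda^u$ and $0$ on the part over $\Lambda^s$.
Moreover, $(1-z)/|x_i|$ is a positive $C^1$ function up to the boundary over
$\Lambda^u$, and the symmetric statement holds for $z$ over $\Lambda^s$.

Consider the closed forms
\begin{equation*}
\xi=\omega-d\log(1-z), \qquad \eta=d\log z-\omega'.
\end{equation*}
The form $\xi$ extends continuously to $P$:
over $\Lambda^u$ by Lemma \ref{lemma:omega},
and over $\Lambda^s$ by (\ref{eqn:w}), applied to the two halves of
small boxes centered on $\Lambda^s$.
The same two facts show that $(1-z)|\omega|/|\alpha_s|$
is bounded away from zero.
By symmetry, $\eta$ extends continuously, and $z|\omega'|/|\alpha_u|$
is bounded away from zero.
Since $Xz=z(1-z)Xf$, we have
\begin{equation*}
|\xi \wedge \eta \wedge dz|=|\omega \wedge \omega' \wedge dz|
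=\frac{(1-z)|\omega|}{|\alpha_s|} \cdot \frac{z|\omega'|}{|\alpha_u|}
\cdot Xf \cdot |\theta \wedge \alpha_u \wedge \alpha_s|.
\end{equation*}
Hence $\xi$, $\eta$, and $dz$ are linearly independent at every point of $P$,
including the boundary.

On the universal cover $\widetilde{P}$, write $\xi=dx$ and $\eta=dy$
with $C^1$ functions $x$ and $y$.
The map $(x,y,z):\widetilde{P} \to \RR^2 \times [0,1]$ is a local $C^1$
diffeomorphism of manifolds with boundary.
It is a local isometry for the metric $\xi^2+\eta^2+dz^2$,
which is complete because $P$ is compact.
So it is a covering map, and hence a diffeomorphism.
The deck transformations preserve $z$ and add constants to $x$ and $y$.
They act discretely with compact quotient, so they form a lattice $\Gamma$
in $\RR^2$, and $P$ is identified with $(\RR^2/\Gamma) \times [0,1]$.
In these coordinates,
\begin{equation*}
\omega=dx-\frac{dz}{1-z}, \qquad \omega'=\frac{dz}{z}-dy.
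\end{equation*}
This gives (\ref{eqn:model}) in the interior, and on $P$ by continuity.
The intersection of the two plane fields is spanned by the vector field of
the standard model, and the orientations agree because $Xz>0$ in the interior.
\end{proof}

We end by describing how the pieces are glued.
Suppose that all the leaves in $\Lambda^u \cup \Lambda^s$ are two-sided,
as they are when the two foliations are transversely orientable.
Then the pieces are arranged in a cycle, and $M$ is a $\TT^2$-bundle over $S^1$
with a toral leaf.
If one wants the models in the coordinates of \cite{No} rather than in
(\ref{eqn:model}), Theorem \ref{thm:Noda} can now be applied,
exactly as in \cite{As3}.

Otherwise the pieces form a chain, and each of the two end tori
is glued to itself by a free involution.
This can happen even if $M$ is orientable, so such gluings must be allowed
in Theorem \ref{thm:Asaoka}.
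For example, on $(\RR^2/\ZZ^2) \times (\RR/2\pi\ZZ)$, take
\begin{gather*}
X=\sin z\,\del_x+\cos z\,\del_y+\sin z\cos z\,\del_z,\\
\alpha_u=dz-\sin z\,dy, \qquad \alpha_s=dz-\cos z\,dx.
\end{gather*}
Then $L_X\alpha_u=(\cos^2 z)\,\alpha_u$ and $L_X\alpha_s=-(\sin^2 z)\,\alpha_s$,
so $X$ generates a regular $\PA$ flow.
It descends to the quotient by the involution
$(x,y,z) \mapsto (-x,y+\frac{1}{2},-z)$,
where the leaves $z=0$ and $z=\pi$ become one-sided Klein bottles.

\end{document}
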